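# Amorphous silicon carbide in a constrained solution space: An exact prior for a size-independent band gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of amorphous silicon carbide (*a*-SiC) are usually built by limiting the number of homonuclear bonds, and their gap is then checked one cell at a time. We add a prior on the arrangement of these bonds: no atom may have two neighbors of its own species. A four-coordinated stoichiometric network of any size can be brought to this form, at fixed coordination and fixed chemical disorder parameter χ, if and only if χ ≤ 1/6. In the Weaire–Thorpe Hamiltonian with standard parameters, every resulting network has a gap of at least 3.38 eV, against 1.6 eV guaranteed without the prior. The bound on the valence edge is optimal. For networks without 3- and 4-member rings it holds if and only if no Si atom has two Si neighbors. Large networks with thermally distributed species violate the bound with probability tending to one. Under the prior, χ is also given exactly by a count of electronic states or of central-force vibrational modes. All results are analytical and concern model Hamiltonians.

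## 1. Introduction

Amorphous silicon carbide is of interest because it remains a wide-gap semiconductor under heat and irradiation. Its gap depends on the chemical short range order, since Si–Si and C–C bonds ("wrong bonds") occur alongside Si–C bonds. The usual measure is Tersoff's parameter χ = n_CC/n_SiC [1].

Atta-Fynn and Biswas [2] obtained a 1000-atom first-principles model by restricting the search to a space of approximately tetrahedral binary networks. Their model has χ = 0.083, 4.7% coordination defects and a gap of 1 eV. Its highest occupied (HOMO) and lowest unoccupied (LUMO) states are both centered on Si atoms with two Si neighbors. A single cell cannot show whether this is an accident, whether other members of the solution space are as good, or whether the gap survives at larger size.

In this paper we answer these questions for the whole space of four-coordinated networks, within a bond-orbital Hamiltonian. The Si–Si–Si unit decides whether the valence edge exceeds an explicit threshold. Penalizing wrong bonds does not remove this unit from large models, but it can always be removed without changing χ, up to twice the value found in Ref. [2].

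Section 2 reviews earlier work, Section 3 introduces the prior, and Section 4 describes the Hamiltonian and our method of bounding it. The structural, electronic and vibrational results are derived in Section 5.

## 2. Summary of earlier works

Estimates of the chemical disorder range from essentially none, in X-ray absorption experiments [3], to nearly random bonding, in small first-principles quenches [4]. Recent quenches with machine-learned potentials give more than a quarter of the bonds as homonuclear [5].

Networks without coordination defects are usually made by the bond switching of Wooten, Winer and Weaire [6], which has been extended to very large cells [7]. Mousseau and Barkema [8] adapted it to binary materials, with a constant penalty per wrong bond and a move in which second neighbors exchange partners. They found a bond angle width near 9° with 15% wrong bonds, and 15° or more with none. Wrong bonds thus appear to be the price of low strain, which makes their arrangement important. To our knowledge, none of these constructions guarantees a gap. Even for amorphous silicon, a clean first-principles gap is established for individual cells [9].

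Exact results begin with Weaire and Thorpe [10] and Heine [11], who proved that topological disorder alone does not close the gap of a simple sp³ Hamiltonian. Weaire and Alben [12] gave a vibrational analog. Particular wrong-bond configurations in III–V compounds were studied by Joannopoulos and Cohen [13], and in the Weaire–Thorpe model by Yndurain and Joannopoulos [14]. The importance of homonuclear bonds for the band edges of Si–C alloys is known from the calculations of Robertson [15] and of Kelires and Denteneer [16].

What we add is a sharp criterion valid for all arrangements and sizes, and a proof that the criterion can be met.

## 3. Strategy: a prior on the arrangement of wrong bonds

By a *network* we mean N atoms, each Si or C and each bonded to four distinct other atoms, as in a periodic cell. There are 2N bonds, and the ring structure is arbitrary. Counting bond ends gives

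$$4N_{\rm Si}=2n_{\rm SiSi}+n_{\rm SiC},\qquad 4N_{\rm C}=2n_{\rm CC}+n_{\rm SiC}. \tag{1}$$

A stoichiometric network therefore has n_SiSi = n_CC = n, and

$$\chi=\frac{n}{2N-2n}. \tag{2}$$

Let w(i) be the number of neighbors of atom i that have the same species as i. The *Si prior* requires w ≤ 1 on every Si atom, and the *C prior* requires w ≤ 1 on every C atom.

An energy that only counts wrong bonds does not enforce these conditions, because changing the species of an atom with w = 2 leaves that count unchanged.

To impose them we use *bond exchanges*. Two atoms v and v′ of the same species trade one neighbor each, so that bonds v–z and v′–z′ become v–z′ and v′–z. The exchange is allowed if it creates no double bond or self-bond. It preserves the composition, every coordination number, and the number of bonds of each type. When v and v′ share a neighbor, this is the second-neighbor move of Ref. [8].

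## 4. Hamiltonian and calculation procedure

Each atom i carries four orthonormal hybrids, one for each of its bonds b, with amplitudes ψ_ib. The Hamiltonian [10] is defined by

$$\langle\psi|H|\psi\rangle=\sum_i\Big[p_i\sum_{b\ni i}|\psi_{ib}|^2-\Delta_i|S_i|^2\Big]-2\sum_{b=ij}\beta_b\,{\rm Re}\,(\psi_{ib}^*\psi_{jb}),\qquad S_i=\sum_{b\ni i}\sqrt{f_{ib}}\;\psi_{ib}. \tag{3}$$

Here p_i and p_i − Δ_i are the atomic p and s levels. The s contents f_ib of the four hybrids sum to one.

Unless stated otherwise we take f = 1/4 and the following rounded values from Harrison's scheme [17]. All energies are in eV.

$$p_{\rm Si}=-7.6,\quad \Delta_{\rm Si}=7.2,\quad p_{\rm C}=-11.1,\quad \Delta_{\rm C}=8.3,$$

$$\beta_{\rm SiSi}=4.4,\quad \beta_{\rm SiC}=6.9,\quad \beta_{\rm CC}=10.3 .$$

The squares of the three hoppings are 19.36, 47.61 and 106.09. We order the eigenvalues as E₁ ≤ … ≤ E_{4N}, so the HOMO is E_{2N} and the LUMO is E_{2N+1}.

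We compare H with Hamiltonians of independent bonds. Given real shifts D_ib, let

$$H[D]=\bigoplus_{b=ij}\begin{pmatrix}p_i-D_{ib}&-\beta_b\\-\beta_b&p_j-D_{jb}\end{pmatrix}.$$

**Lower comparison.** Suppose that at every atom the shifts are positive and

$$\sum_{b\ni i}\frac{f_{ib}}{D_{ib}}\le\frac1{\Delta_i}. \tag{4}$$

Then H ≥ H[D], because the Cauchy–Schwarz inequality gives Δ_i|S_i|² ≤ Σ_b D_ib|ψ_ib|².

**Upper comparison.** Suppose that at every atom either all shifts vanish, or one hybrid (labeled 1) has shift x > 0 and the other three have shift −F < 0, with

$$\frac{f_1}{x}\ge\frac1\Delta+\frac{1-f_1}{F}. \tag{5}$$

Then H ≤ H[D]. Atoms with vanishing shifts need no argument. For the others, write √f₁ ψ₁ = S − Σ_{b≠1} √f_b ψ_b. The Cauchy–Schwarz inequality gives

$$f_1|\psi_1|^2\le\Big(\frac1\Delta+\frac{1-f_1}{F}\Big)\Big(\Delta|S|^2+F\sum_{b\ne1}|\psi_b|^2\Big).$$

By (5), Δ|S|² ≥ x|ψ₁|² − F Σ_{b≠1}|ψ_b|², as required.

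Each of the 2N blocks has a lower and an upper level. By the min–max principle:

- The HOMO is at most the highest lower level of any upper comparison.
- The LUMO is at least the lowest upper level of any lower comparison.

We will also use the fact that an energy E lies strictly between the levels of a block with diagonal entries y, y′ exactly when (y − E)(y′ − E) < β².

The simplest choices, D = 0 and D = Δ, extend the classical argument [10, 11] and give, for every network,

$$E_{2N}\le-12.0,\qquad E_{2N+1}\ge-10.4 . \tag{6}$$

Both values come from Si–Si blocks and are attained in crystalline silicon. The corresponding levels are −16.468 and −9.827 for Si–C blocks, and −21.4 and −9.1 for C–C blocks.

## 5. Results and discussions

### 5.1. Local structure and bonding environment

We first determine when the priors can be imposed.

**Result 1.** *A stoichiometric network can satisfy the Si prior only if χ ≤ 1/6. Conversely, every stoichiometric network with χ ≤ 1/6 can be made to satisfy both priors by bond exchanges. If its Si–C bonds connect all atoms, at most N²/2 second-neighbor exchanges suffice. Otherwise one further exchange, not necessarily between second neighbors, is used for each additional component.*

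*Proof.* The sum of w over the N/2 atoms of either species is 2n. The prior therefore requires 2n ≤ N/2, which by (2) is χ ≤ 1/6.

Now assume this inequality, and let B be the graph of Si–C bonds on all N atoms.

*Connecting B.* The graph B has 2N − 2n ≥ 3N/2 edges, so it contains a cycle. Let v lie in another component. Choose v′ on the cycle with the same species as v, and let c be a neighbor of v′ along the cycle. Then c is not bonded to v. Since v and v′ have equal coordination, v has a neighbor z ≠ v′ that is not bonded to v′.

Replace v′–c and v–z by v–c and v′–z. The component of v′ stays connected because only a cycle edge was removed from it. The component of v splits into at most two pieces, containing v and z, and each is now attached to that of v′. Repeating this makes B connected.

*Separating the wrong bonds.* Put Φ = Σ_i max(w(i) − 1, 0), so that Φ ≤ 4n ≤ N. If some atom has w ≥ 2, then another atom of the same species has w = 0, because the mean of w is at most one. Among such pairs choose the closest in B, joined by a shortest path

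$$v_0,\,c_1,\,v_1,\,\dots,\,c_m,\,v_m,\qquad w(v_0)\ge2,\quad w(v_m)=0 .$$

By minimality, w(v_j) = 1 for 0 < j < m.

We perform one exchange for each of j = m, m − 1, …, 1. At step j we have w(v_j) = 0 and w(v_{j−1}) ≥ 1. Let u be a like neighbor of v_{j−1}. Since v_j has no like neighbor, u is neither equal nor bonded to v_j. Also, v_j has four unlike neighbors and v_{j−1} has at most three, so some unlike neighbor c of v_j is not bonded to v_{j−1}. In particular c ≠ c_j.

Replace u–v_{j−1} and c–v_j by u–v_j and c–v_{j−1}. This raises w(v_j) to one, lowers w(v_{j−1}) by one, and changes no other w. The earlier part of the path is intact. The graph B stays connected through c–v_{j−1}–c_j–v_j.

After these m ≤ N/2 exchanges, Φ has fallen by one. At most N such passes give Φ = 0. ∎

Each second-neighbor exchange joins atoms that were at most three bonds apart, and would be followed in practice by a relaxation. Result 1 does not bound the strain left after that relaxation. If the original bonds and rings must be kept exactly, one can instead allow a change of composition. The following is Lovász's partition argument [18] applied to our setting.

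**Result 2.** *Every stoichiometric network can be made to satisfy the Si prior by changing the species of an atom at most 3n times. The number of wrong bonds does not increase, and the final Si fraction differs from 1/2 by at most χ/(1 + 2χ), where χ is the initial value.*

*Proof.* Repeatedly change any Si atom with w ≥ 2 into C, or any C atom with w ≥ 3 into Si. The number of wrong bonds changes by 4 − 2w ≤ 0.

The nonnegative integer 2n_SiSi + n_CC starts at 3n. It changes by 4 − 3w ≤ −2 in the first case and by 8 − 3w ≤ −1 in the second, so the process stops within 3n steps.

At the end n_SiC ≥ 2N − 2n. By (1), each species then has at least (N − n)/2 atoms. Finally, n/2N = χ/(1 + 2χ) by (2). ∎

For χ = 0.083 the shift in composition is at most 0.072.

### 5.2. Electronic properties

The results of this subsection hold at any composition unless stated otherwise. Let x be the solution of

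$$\frac1x=\frac4{7.2}+\frac3{F(x)},\qquad F(x)=\frac{47.61}{0.9+x}-4.4-x, \tag{7}$$

with x > 0 and F(x) > 0. On this interval the left side decreases and the right side increases, so the solution is unique. At x = 1.33 the two sides are 0.7519 and 0.7476, and at x = 1.34 they are 0.7463 and 0.7489. We define

$$E^*=-12-x,\qquad -13.34<E^*<-13.33 .$$

**Result 3.** *Every network satisfying the Si prior has*

$$E_{2N}\le E^*,\qquad E_{2N+1}\ge-9.95, \tag{8}$$

*and hence a gap of at least 3.38 eV. The first bound is attained by stoichiometric networks satisfying both priors, with χ = 1/6 and also with arbitrarily small χ. The second cannot be raised by more than 0.13 eV.*

*Proof.* Call a Si atom *marked* if it has a Si–Si bond. By the prior, its other three bonds go to carbon.

*Valence edge.* On marked atoms put the shift x on the Si–Si hybrid and −F(x) on the other three. Put zero shifts elsewhere. Equation (7) is condition (5) with equality.

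A Si–Si block has lower level −7.6 − x − 4.4 = E\*. For a Si–C block at a marked atom, the diagonal entries minus E\* are 4.4 + x + F and 0.9 + x. Both are positive and their product is 47.61, so the lower level is again E\*. All other blocks have lower levels below −16.46.

*Conduction edge.* On marked atoms put the shift 6.75 on the Si–Si hybrid and 7.37 on the other three. Put D = Δ elsewhere. Condition (4) holds because

$$1/6.75+3/7.37<0.5553<4/7.2 .$$

A Si–Si block has upper level −9.95. A Si–C block at a marked atom has a higher one, since 5.02 × 9.45 < 47.61. The remaining upper levels are −9.827 and −9.1.

*Optimality.* Take a periodic stack of M ≥ 2 (111) bilayers of cubic SiC. Interchange Si and C in some consecutive bilayers, but not in all. This creates one sheet of Si–Si bonds and one of C–C bonds. Both priors hold, and χ = 1/(4M − 2).

The Si–Si bonds form a triangular lattice. In a commensurate cell, give them phases ζ = 1, e^{2πi/3}, e^{4πi/3} so that each elementary triangle contains all three. For a bond of phase ζ, assign the amplitudes

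- ζ/x to its two hybrids;
- −ζ/F to the six other hybrids of its two atoms;
- −6.9ζ/[F(0.9 + x)] to the six carbon hybrids facing those.

All other amplitudes are zero.

On every carbon atom S vanishes, because the three phases cancel. On the sheet's Si atoms, (7) gives S = 2ζ/Δ_Si, so the s term in (3) contributes −ζ to each component of Hψ there. The components of (H − E\*)ψ on the three kinds of hybrid are then

$$x\,\frac{\zeta}{x}-\zeta,\qquad \frac{\zeta}{F}\Big[\frac{47.61}{0.9+x}-4.4-x\Big]-\zeta,\qquad -\frac{6.9\,\zeta}{F}+\frac{6.9\,\zeta}{F}.$$

These vanish, as do all other components. Thus E\* is an eigenvalue, and by (8) it is the HOMO.

Finally, cubic SiC has a purely s-like antibonding state at −9.827, which limits the conduction bound. ∎

We next show that the prior is necessary for the valence bound.

**Result 4.** *Suppose a network contains a chain u–v–u′ of three Si atoms that is not part of a 3- or 4-member ring. Then E_{2N} > −13.25 > E\*. Hence a network without such rings has E_{2N} ≤ E\* if and only if it satisfies the Si prior.*

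*Proof.* Put E = −13.25. It suffices to find a subspace of dimension 2N + 1 on which H − E is positive.

By hypothesis, the neighbors of u and u′ other than v are six distinct atoms, different from u and u′. Assign shifts as follows.

| Hybrid | D | p − D − E |
|---|---|---|
| On v, toward u or u′ | 0 | 5.65 |
| On u or u′, toward v | 2.22 | 3.43 |
| On u or u′, the other three | 28.6 | −22.95 |
| On the six neighbors, toward u or u′ | 4.2 | 1.45 (Si), −2.05 (C) |
| All other Si hybrids | 10 | −4.35 |
| All other C hybrids | 12.4 | −10.25 |

Condition (4) holds at every atom except v. The nontrivial cases are

$$\frac1{2.22}+\frac3{28.6}<\frac4{7.2},\qquad \frac1{4.2}+\frac3{10}<\frac4{7.2},\qquad \frac1{4.2}+\frac3{12.4}<\frac4{8.3}.$$

Restrict to vectors whose amplitudes on the two chain hybrids of v are opposite. Then S_v involves only the other two amplitudes ψ₃ and ψ₄, and Δ_Si|S_v|² ≤ 3.6(|ψ₃|² + |ψ₄|²). Therefore H ≥ H[D] on this hyperplane.

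The two chain blocks of H[D] − E are positive definite, since 3.43 × 5.65 > 19.37. They supply three positive directions within the hyperplane.

Each of the other 2N − 2 blocks has negative determinant and supplies one more. Indeed,

$$4.35^2<19.36,\quad 4.35\times10.25<47.61,\quad 10.25^2<106.09,\quad 22.95\times2.05<47.61,$$

and the only remaining type of block has diagonal entries of opposite sign. The total is 2N + 1. ∎

The Si–Si–Si unit is the one on which the HOMO of Ref. [2] is centered. In the present model, a network containing it outside the smallest rings has a higher valence edge than every network produced by Result 1 or 2. For large systems without the prior, the difference grows to more than 1.33 eV.

**Result 5.** *Consider networks with at least ρN disjoint 6-member rings, where ρ > 0 is fixed. Distribute equal numbers of Si and C atoms with Boltzmann weights at a fixed temperature T > 0. Let the energy be any function that changes by at most a fixed J when one atom changes species. Then E_{2N} = −12.0, except with probability exponentially small in N.*

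*Proof.* This is a rare-region argument in the manner of Lifshitz [19]. Suppose one 6-member ring is entirely Si. Put the amplitude (−1)^k on both hybrids of its kth bond. All S_i vanish, so this is an eigenvector with energy −12.0. By (6) it is the HOMO.

We may assume ρ ≤ 1/24. Divide the atoms into ⌊ρN⌋ groups, each containing one of the rings and at most g atoms, with g independent of N. Groups with fewer than six Si atoms hold at most 5ρN < N/4 of them. Hence at least N/4g groups hold six or more.

Condition on the number of Si atoms in every group. Whatever the arrangement in the other groups, a given group has at most 2^g arrangements, whose energies differ by at most gJ. If the group holds six or more Si atoms, its ring is therefore entirely Si with conditional probability at least

$$q=2^{-g}e^{-gJ/k_BT}.$$

The probability that no ring is entirely Si is at most (1 − q)^{N/4g}. ∎

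The hypothesis on rings is mild. Each 6-member ring meets a bounded number of others, so any positive density of them suffices. Ref. [2] reports 0.749 per atom. Table 1 collects the bounds.

**Table 1.** Band edges of the Hamiltonian (3), in eV, valid for every N.

| Class of networks | HOMO | LUMO | Guaranteed gap |
|---|---|---|---|
| All | ≤ −12.0, with equality typical under Result 5 | ≥ −10.4 | 1.6 |
| Si prior | ≤ E\* < −13.33, optimal | ≥ −9.95 | 3.38 |
| No Si–Si bonds | < −16.46 | > −9.83 | 6.63 |

The prior also turns χ into a spectral count.

**Result 6.** *Under the Si prior, exactly n_SiSi eigenvalues lie in [−14.7, E\*], and all other occupied levels lie below −16.46.*

*Proof.* Write n = n_SiSi. The upper comparison with D = 0 gives E_{2N−n} < −16.46.

For a lower comparison, give marked atoms the shift 2.7 on the Si–Si hybrid and 16.3 on the other three, and put D = Δ elsewhere. Condition (4) holds because 1/2.7 + 3/16.3 < 4/7.2.

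Both levels of each Si–Si block are at least −14.7. Every other block has its upper level above −14.7. For Si–C blocks at marked atoms this follows from 9.2 × 4.7 < 47.61. Thus at least 2N + n eigenvalues are ≥ −14.7, which means E_{2N−n+1} ≥ −14.7. Result 3 completes the proof. ∎

**Distortions.** The gap does not depend on the parameters being uniform. Allow the hoppings to vary from bond to bond, subject only to β_SiSi ≥ 4.2, β_SiC ≥ 6.6 and β_CC ≥ 9.8. Allow arbitrary s contents, with 0.2 ≤ f ≤ 0.3 on the Si–Si hybrids.

In the proof of Result 3, take x = 1.1 and F = 18.9 for the valence edge, and the shifts 6.85 and 7.37 for the conduction edge. Conditions (5) and (4) hold at the worst values, f = 0.2 and f = 0.3 respectively. Increasing β only moves the two levels of a block apart. The checks for marked Si–C blocks become 24.2 × 1.8 = 6.6² and 4.72 × 9.15 < 6.6².

We obtain E_{2N} ≤ −12.9 and E_{2N+1} ≥ −10.25. The guaranteed gap is 2.65 eV, against 1.2 eV without the prior.

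**Defects.** Return to the uniform parameters. Suppose d hybrids are unbonded, and n′ Si–Si bonds touch atoms that violate the prior. Treat the violating atoms as unmarked, and each unbonded hybrid as a 1 × 1 block. Every other bond still supplies one level on each side of the gap. Hence at most d + 2n′ states lie in (E\*, −9.95).

### 5.3. Vibrational spectrum

The C prior has a similar consequence for vibrations, and here the actual bond directions **e**_b can be kept. Consider the central-force energy

$$U=\tfrac12\sum_{b=ij}k_b\,[\mathbf e_b\cdot(\mathbf u_i-\mathbf u_j)]^2,$$

and set κ_b = k_b(1/m_i + 1/m_j). Let κ_CC be the smallest κ_b among C–C bonds, and κ the largest among the other bonds.

**Result 7.** *Suppose the C prior holds and every bond angle has cos θ ≤ ε, where 0 ≤ ε ≤ 1. If (2 + 4ε)κ < κ_CC, then exactly n_CC modes have ω² ≥ κ_CC, and all others have ω² ≤ (2 + 4ε)κ.*

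*Proof.* Let G be the Gram matrix of the four outward bond directions at an atom. We first show that its largest eigenvalue is at most 2 + 4ε.

Let y be a real unit vector. If its entries have one sign, then yᵀGy ≤ 1 + 3ε. Otherwise at most three entries share a sign. Let |y| be the vector of absolute values. Since G ≥ 0,

$$y^TGy\le y^TGy+|y|^TG|y|=2+2\sum_{b\ne b',\;y_by_{b'}>0}G_{bb'}\,y_by_{b'}\le2+4\varepsilon .$$

The matrix Σ_b **e**_b**e**_bᵀ has the same nonzero eigenvalues as G. In addition, the Cauchy–Schwarz inequality gives

$$k_b[\mathbf e_b\cdot(\mathbf u_i-\mathbf u_j)]^2\le\kappa_b\,[m_i(\mathbf e_b\cdot\mathbf u_i)^2+m_j(\mathbf e_b\cdot\mathbf u_j)^2].$$

Thus 2U ≤ (2 + 4ε)κ Σ m_i|**u**_i|² for displacements that stretch no C–C bond. These form a subspace of codimension at most n_CC, so at most n_CC modes have ω² > (2 + 4ε)κ.

By the prior, the C–C bonds share no atoms. Moving the two atoms of each such bond oppositely along it, with all other atoms fixed, gives a subspace of dimension n_CC. On this subspace 2U ≥ κ_CC Σ m_i|**u**_i|². The min–max principle gives at least n_CC modes with ω² ≥ κ_CC. ∎

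For illustration, fix one force constant per bond type from the crystal relation ω_opt² = 4κ_b/3. We use 1332 cm⁻¹ for diamond, 520 cm⁻¹ for Si, and 859 cm⁻¹ for SiC, the last being the root mean square of its three optical frequencies. Then κ_CC/κ = 2.40, and the condition holds whenever all bond angles are at least 85°. In a stoichiometric network, the number of modes above 1150 cm⁻¹ then gives χ through (2). Bond-bending forces, which are omitted here, can narrow or close this separation.

## 6. Conclusion

We have added one local prior to the constrained solution space of *a*-SiC. At fixed stoichiometry, coordination and χ, it can be imposed exactly when χ ≤ 1/6. In the Weaire–Thorpe model it guarantees a gap of 3.38 eV for every network and every size, more than twice the guarantee without it. Its valence bound is optimal and, in the absence of 3- and 4-member rings, cannot be met in any other way. Ensembles that only penalize wrong bonds lose this bound as the cell grows.

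The gain over Ref. [2] is that a check on one cell is replaced by a criterion and a construction for all cells. This comes at the cost of a simpler Hamiltonian. Equation (3) omits π and longer-range couplings, sp² carbon and five-fold atoms, and it overestimates the gap of crystalline SiC. Its energies should therefore not be compared directly with the density functional gap of 1 eV. We have not produced a relaxed first-principles model or a bound on its bond angle width. A direct test would be to apply Result 1 to the starting networks of Ref. [2] and repeat their relaxation.
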